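\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\langle #1 \rangle}
\DeclareMathOperator{\spt}{spt}

\title[Maximal Polynomial Modulations: A Short Proof]{A Short Proof of the Logarithmic Bound for Maximal Polynomial Modulations of Singular Integrals}
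\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Becker's estimate for maximal polynomial modulations of anisotropic Calder\'on-Zygmund operators, in which the Lipschitz constant of the kernel enters only through a squared logarithm. The original estimate is from $L^2$ to $L^p$ with $p<2$. Our argument gives the same constant from $L^p$ to $L^p$ for every $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A maximal modulation of a singular integral $T$ is an operator of the form
\[
    f \mapsto \sup_{Q \in \cQ} |T(e^{iQ}f)|\,,
\]
where $\cQ$ is a family of real phases. For the Hilbert transform and linear phases, bounds for this operator are the content of the theorems of Carleson \cite{Car66} and Hunt \cite{Hun68} on Fourier series, reproved by Fefferman \cite{Fef73} and by Lacey and Thiele \cite{LT00}. Sj\"olin \cite{Sjo71} treated higher dimensions. Polynomial phases without linear term were handled by Stein and Wainger \cite{SW01}, and general polynomials of bounded degree by Lie \cite{Lie09}, \cite{Lie20} and Zorin-Kranich \cite{ZK21}.

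Pierce and Yung \cite{PY19} began the study of the case where $T$ is a singular Radon transform. Such a transform is a limit of Calder\'on-Zygmund operators whose Lipschitz constants blow up, while their maximal truncations stay bounded. Becker \cite{Bec24} showed that the norms of the maximal modulations then grow at most like the squared logarithm of the Lipschitz constant. The purpose of this paper is to give a much simpler proof of his theorem.

We recall the setting. Let $\alpha \in \mathbb{N}^\bd$ with $1\le\alpha_1 \le \dotsb \le \alpha_\bd$, and put $|\alpha| = \sum_i \alpha_i$ and
\[
    \delta_r(x) = (r^{\alpha_1}x_1, \dotsc, r^{\alpha_\bd}x_\bd)\,, \qquad \rho(x) = \inf\{r>0 : |\delta_{1/r}(x)| \le 1\}\,.
\]
A \emph{Calder\'on-Zygmund kernel with anisotropic scaling} and constant $A$ is a tempered distribution $K$ on $\R^\bd$ with $|\hat K| \le A$ which, away from the origin, is a function satisfying
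\[
    |K(x)| \le \frac{A}{\rho(x)^{|\alpha|}}\,, \qquad |K(x) - K(x')| \le \frac{A\rho(x-x')}{\rho(x)^{|\alpha|+1}} \quad \text{if } 2\rho(x-x') \le \rho(x)\,.
\]
A decomposition $K = \sum_{s \in \Z} K_s$ is \emph{admissible} if $K_s$ is supported in $\{2^{s-3} \le \rho \le 2^{s-1}\}$ and
\begin{equation}\label{eq:lip}
    |K_s(x) - K_s(x')| \le A 2^{-s(|\alpha|+1)} \rho(x-x')\,.
\end{equation}
As in \cite[Section 2.1]{Bec24}, Lipschitz continuity refers to $\rho$. We need \eqref{eq:lip} only for $s<0$, where it also follows from the Euclidean Lipschitz condition with the same constant.

Identify $\T^\bd$ with $[-1/2,1/2)^\bd$, and functions on $\T^\bd$ with periodic functions. Let $\cQ$ be the space of real polynomials on $\R^\bd$ of degree at most $d$ that vanish at $0$. Define
\begin{align*}
    R^K f(x) &= \sup_{a \le b \le 0} \bigg| \sum_{s=a}^b \int_{x + \T^\bd} K_s(x-y) f(y) \dd y \bigg|\,,\\
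    M^K f(x) &= \sup_{s} \int_{x+\T^\bd} |K_s(x-y)| |f(y)| \dd y\,,\\
    T^\cQ f(x) &= \sup_{Q \in \cQ} \sup_{0 < \underline R < \overline R} \bigg| \int_{y \in x + \T^\bd:\ \underline R < \rho(x-y) < \overline R} K(x-y) e^{iQ(y)} f(y) \dd y \bigg|\,.
\end{align*}

\begin{theorem}\label{thm:main}
Let $K$ be a Calder\'on-Zygmund kernel with anisotropic scaling and constant $A$, with an admissible decomposition, and let $B = \|R^K\|_{2\to2} + \|M^K\|_{2 \to 2}$. Then for every $1<p<\infty$
\begin{equation}\label{eq:main}
    \|T^\cQ\|_{L^p(\T^\bd) \to L^p(\T^\bd)} \lesssim_{\alpha,d,p} B \log^2\Big(e + \frac{A}{B}\Big)\,.
\end{equation}
In particular, the same bound holds for $\|T^\cQ\|_{L^2(\T^\bd) \to L^p(\T^\bd)}$ when $1 \le p < 2$.
\end{theorem}

The last sentence is \cite[Theorem 1.1]{Bec24}. It follows from the case $p=2$ of \eqref{eq:main} by H\"older's inequality. The strong type bounds are stated in \cite{Bec24} only with the constant $A$ in place of the right hand side of \eqref{eq:main}.

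\begin{remark}
We use no form of Carleson's theorem and no lemma of \cite{Bec24}. The external ingredients are the Hardy-Littlewood maximal theorem, Lebesgue differentiation, Marcinkiewicz interpolation, the John-Nirenberg inequality and van der Corput's estimate.
\end{remark}

The proofs for general polynomial phases in \cite{Lie20}, \cite{ZK21}, \cite{Bec24} and \cite{BDJST25} all follow Fefferman. They linearize the supremum, sort tiles by the density of the linearizing function, and prove almost orthogonality for antichains and forests. None of these steps occurs below.

We return instead to the strategy of Carleson and Hunt: sort by the size of the local Fourier coefficients of $f$, and argue pointwise outside an exceptional set. Demeter \cite[Section 4]{Dem15} explains this strategy in the Walsh model. The closest earlier work is the recent paper of Di Plinio \cite{DP26}, who carries it out for linear phases on the line and UMD-valued functions, by means of model sums, a packing estimate for single tiles and phase-space projections. Lemmas \ref{lem:tops} and \ref{lem:flat} below are counterparts of his packing and tree estimates. Three further ideas are borrowed. Playing a large frequency separation against a bounded counting function goes back to \cite{Fef73}, and a truncated counting function also appears in \cite{DP26}. The function $\Delta$ in Lemma \ref{lem:flat} is a Marcinkiewicz integral, as used in \cite{Car66}. Treating the first $O(\log(e+A/B))$ levels together, with a bound in terms of $B$, is the idea of \cite{Bec24}.

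Our contribution is to run this strategy with nothing but the dyadic averages of $e^{iQ}f$. These make equal sense for all polynomials $Q$, and no wave packets or Fourier projections are required.

\subsection{Outline of the Proof}
In Section 2 we pass to $\R^\bd$, and use one Calder\'on-Zygmund decomposition to replace all the functions $e^{iQ}f$ by bounded functions $F_Q$. In Section 3 we select, for each $n$, a family of cubes with polynomials attached, called tops, which accounts for all dyadic averages of all $F_Q$ exceeding $2^{-n}$. The tops have total measure $2^{O(n)}\|f\|_p^p$. In Section 4 we show that a singular integral of a single bounded function gains a factor $2^{-n}$ in every $L^q$, if it is restricted to scales at which the averages of the function are at most $2^{-n}$.

Section 5 combines the two facts. For given $x$ and $Q$, the scales split into intervals, one for each $n$. On the $n$-th interval, except for $O(n)$ scales, $Q$ can be replaced by the polynomial of one top. Hence we need only a supremum over the tops, not a sum. In $L^q$ this supremum costs $2^{O(n)/q}$, which for large $q$ is beaten by the gain $2^{-n}$. This is why a crude count of the tops is enough.

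\subsection{Notation}
Constants $C$, and those implicit in $\lesssim$, depend only on $\bd$, $\alpha$, $d$ and $p$. In particular they do not depend on $A$, $B$, or the parameters $n$ and $q$ below. We write $\avg{h}_E = |E|^{-1}\int_E h$ and $t_+ = \max(t,0)$, and $p'$ is the exponent dual to $p$. The supremum of an empty set is $0$.

\section{Discretization}
In this section we reduce Theorem \ref{thm:main} to a level set estimate on $\R^\bd$, collect elementary facts about cubes and polynomials, and pass to bounded functions.

\subsection{Discretization by Scale}
Let $0 < B \le A$ and $L = \log(e + A/B)$. Let $K_s$, $s \in \Z$, be functions on $\R^\bd$ satisfying \eqref{eq:lip} and
\begin{gather}
    \spt K_s \subset \{\rho \le 2^{s-1}\}\,, \qquad \|K_s\|_1 \le B\,, \label{eq:supp}\\
    \|Rh\|_2 \le B\|h\|_2\,, \qquad \text{where } Rh = \sup_{a \le b} \Big|\sum_{s=a}^b K_s * h\Big|\,. \label{eq:R}
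\end{gather}
Define
\[
    \mathcal{C} f = \sup_{Q \in \cQ} R(e^{iQ}f) + \sup_s |K_s| * |f|\,.
\]

\begin{proposition}\label{prop:main}
For $1<p<\infty$ and $f \in L^p(\R^\bd)$ we have
\[
    |\{\mathcal{C} f > C BL^2\}| \lesssim \|f\|_p^p\,.
\]
Consequently $\|\mathcal{C}\|_{p \to p} \lesssim BL^2$ for all $1<p<\infty$.
\end{proposition}

The second assertion follows from the first by homogeneity and Marcinkiewicz interpolation.

\begin{proof}[Reduction of Theorem \ref{thm:main} to Proposition \ref{prop:main}]
Let $K$, $A$, $B$ be as in the theorem. Testing $M^K$ on the constant function gives $\int_{\T^\bd}|K_s| \le B$ for all $s$, so we may assume $B>0$.

Form $R$ and $\mathcal{C}$ with the kernels $K_s$, $s<0$, and the zero kernel for $s \ge 0$. These kernels are supported in $[-1/4,1/4]^\bd$. Thus on $c + [-1/4,1/4)^\bd$ the function $Rh$ is dominated by $R^K$ applied to the periodic extension of $h|_{c + \T^\bd}$. Summing over $c \in \frac12\Z^\bd$ gives $\|Rh\|_2 \le 2^{\bd/2}B\|h\|_2$. So the proposition applies with the constants $B' = 2^{\bd/2}B$ and $A' = A + B'$.

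Given $\underline R < \overline R$, the scales $s$ with $[2^{s-3},2^{s-1}] \subset (\underline R, \overline R)$ form an interval, and at most six other scales contribute to the integral defining $T^\cQ$. Hence for periodic $f$ and $x \in \T^\bd$
\[
    T^\cQ f(x) \le 6\, \mathcal{C}(f\one_{[-1,1)^\bd})(x) + \sum_{s \ge 0} \int_{x + \T^\bd} |K_s(x-y)||f(y)| \dd y\,.
\]
The last sum has $O(1)$ nonzero terms, each of which has $L^p(\T^\bd)$ norm at most $B\|f\|_p$ by Young's inequality. This gives \eqref{eq:main}.
\end{proof}

From now on we work in the setting of Proposition \ref{prop:main}, with $p$ and $f$ fixed.

\subsection{Dyadic Cubes}
A \emph{cube} of scale $s \in \Z$ is a set $I = \delta_{2^s}(k + [0,1)^\bd)$ with $k \in \Z^\bd$, and we write $s(I) = s$. Any two cubes are nested or disjoint. The \emph{children} of $I$ are its subcubes of scale $s(I)-1$. Let $I^*$ be the union of the $3^\bd$ cubes of scale $s(I)$ whose closures meet that of $I$. Let $I_s(x)$ be the cube of scale $s$ containing $x$, and put
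\[
    U_s(x) = I_s(x)^*\,.
\]
These boxes increase with $s$, and $y \in U_s(x)$ if and only if $x \in U_s(y)$. By \eqref{eq:supp}, $K_s(x - \cdot)$ vanishes outside $U_s(x)$. For every cube $J$,
\begin{equation}\label{eq:nest}
    J \cap U_s(x) \ne \emptyset \implies J \subset U_{\max(s, s(J))}(x)\,.
\end{equation}
The maximal function $Mg(x) = \sup_s \avg{|g|}_{U_s(x)}$ is of weak type $(1,1)$, and $\|M\|_{q' \to q'} \lesssim q$ for $2 \le q < \infty$, see \cite[Chapter I]{Ste93}.

Let $J$ be a cube, $y,z \in J$ and $s \ge s(J)$. Then $U_s(y) = U_s(z)$ and $\rho(y-z) \lesssim 2^{s(J)}$, so \eqref{eq:lip} gives
\begin{equation}\label{eq:osc}
    |K_s(x-y) - K_s(x-z)| \lesssim A\, 2^{s(J)-s}\, 2^{-s|\alpha|} \one_{U_s(y)}(x)\,.
\end{equation}
Together with $\|K_s\|_1 \le B$ this implies
\begin{equation}\label{eq:horm}
    \sum_{s \ge s(J)} \|K_s(\cdot - y) - K_s(\cdot - z)\|_1 \lesssim \sum_{l \ge 0} \min(B, 2^{-l}A) \lesssim BL\,.
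\end{equation}
We will apply these bounds through the inequality
\begin{equation}\label{eq:mean}
\begin{split}
    \Big| \int_J K_s(x-y) &(h(y) - \avg{h}_J) \dd y \Big| \\
    &\le \frac{1}{|J|} \int_J \int_J |K_s(x-y) - K_s(x-z)| |h(y)| \dd z \dd y\,,
\end{split}
\end{equation}
which also holds with $|K_s|$ in place of $K_s$ on the left.

For $Q \in \cQ$ and a bounded set $E$, let $\|Q\|_E = \sup_{y,z \in E} |Q(y) - Q(z)|$. The following facts are standard, compare \cite{ZK21}, \cite{Bec24}.

\begin{lemma}\label{lem:poly}
Let $Q \in \cQ$ and $t \le s$, and let $J \subset U_s(x)$ be a cube of scale $t$. Then
\begin{align}
    \|Q\|_{U_t(x)} &\lesssim 2^{t-s} \|Q\|_{U_s(x)}\,, \label{eq:shrink}\\
    \|Q\|_{U_s(x)} &\lesssim 2^{d\alpha_\bd(s-t)} \|Q\|_J\,, \label{eq:grow}\\
    |\avg{e^{iQ}}_J| &\lesssim \|Q\|_J^{-1/d}\,. \label{eq:vdc}
\end{align}
\end{lemma}

\begin{proof}
Translations and the dilations $\delta_r$ preserve $\cQ$ modulo constants. Since $\cQ$ is finite dimensional, $\|Q\|_{[0,1)^\bd}$ and $\|Q\|_{[-1,2)^\bd}$ are comparable to the sum $|Q|$ of the absolute values of the coefficients of $Q$.

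For \eqref{eq:shrink}, normalize $U_s(x) = [-1,2)^\bd$. Then $|\nabla Q| \lesssim |Q|$ on this box, and $U_t(x)$ has Euclidean diameter $\lesssim 2^{t-s}$. For the other two estimates, normalize $J = [0,1)^\bd$. Then $|y| \lesssim 2^{\alpha_\bd(s-t)}$ on $U_s(x)$, which gives \eqref{eq:grow}. Finally, \eqref{eq:vdc} becomes van der Corput's estimate $|\int_{[0,1)^\bd} e^{iQ}| \lesssim |Q|^{-1/d}$, see \cite[Proposition 2.1]{SW01}.
\end{proof}

\subsection{Passing to Bounded Functions}
Let $\cJ_0$ be the set of maximal cubes $J$ with $\avg{|f|}_J > 1$. By Jensen's inequality, $\sum_{J \in \cJ_0} |J| \le \|f\|_p^p$. Let $\E h$ be the function that equals $\avg{h}_J$ on each $J \in \cJ_0$ and $h$ elsewhere, and define
\[
    F_Q = \E(e^{iQ}f)\,.
\]
Then $|F_Q| \le \E|f| \le 2^{|\alpha|}$ almost everywhere.

\begin{lemma}\label{lem:cz}
There is a set $E_0$ with $|E_0| \lesssim \|f\|_p^p$ such that for $x \notin E_0$
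\begin{equation}\label{eq:cz1}
    \mathcal{C} f(x) \le \sup_{Q \in \cQ} RF_Q(x) + CBL\,,
\end{equation}
and, for all $P,Q \in \cQ$ and $s \in \Z$,
\begin{equation}\label{eq:cz2}
    |K_s * F_Q(x) - e^{i(Q-P)(x)} K_s * F_P(x)| \lesssim B \|Q-P\|_{U_s(x)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
    W(x) = \sum_{J \in \cJ_0} \sum_{s \ge s(J)} \frac{1}{|J|} \int_J \int_J |K_s(x-y) - K_s(x-z)||f(y)| \dd z \dd y\,.
\]
By \eqref{eq:horm}, $\|W\|_1 \lesssim BL \sum_{J \in \cJ_0} |J|$. So the set $E_0 = \{W > BL\} \cup \bigcup_{J \in \cJ_0} J^*$ has the required measure.

Let $x \notin E_0$. By \eqref{eq:nest}, a cube $J \in \cJ_0$ that meets $U_s(x)$ has scale less than $s$ and is contained in $U_s(x)$. Thus, by \eqref{eq:mean}, whenever $|h| \le |f|$ we have
\[
    \sum_s |K_s * (h - \E h)(x)| \le W(x) \le BL\,,
\]
and likewise for the kernels $|K_s|$. Taking $h = e^{iQ}f$ and $h = |f|$, and noting that $|K_s| * \E|f| \lesssim B$, we obtain \eqref{eq:cz1}.

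On $U_s(x)$ we have $|e^{iQ} - e^{i(Q-P)(x)}e^{iP}| \le \|Q-P\|_{U_s(x)}$. As the cubes of $\cJ_0$ meeting $U_s(x)$ lie inside it, we get
\[
    |F_Q - e^{i(Q-P)(x)}F_P| \le \|Q-P\|_{U_s(x)}\, \E|f| \quad \text{on } U_s(x)\,.
\]
This implies \eqref{eq:cz2}.
\end{proof}

\section{Tree Tops}
In this section we locate the large averages of the functions $F_Q$. It is the only place where oscillation is used.

\begin{definition}
Let $n \ge 1$. A function $F$ is \emph{$n$-flat at $(x,s)$} if $|\avg{F}_J| \le 2^{-n}$ for every cube $J \subset U_s(x)$ of scale $s-n$.
\end{definition}

The same bound then holds for all larger cubes contained in $U_s(x)$.

\begin{lemma}\label{lem:tops}
There is a constant $\mu \ge 1$, depending only on $\bd, \alpha, d, p$, with the following property. For each $n \ge 1$ there exist a set $E_n \subset \R^\bd$ and a countable set $\fU_n$ of pairs $(I,P)$, with $I$ a cube and $P \in \cQ$, such that:
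\begin{enumerate}[label=(\arabic*)]
    \item $|E_n| \lesssim 2^{-n}\|f\|_p^p$ and $\sum_{(I,P) \in \fU_n} |I| \le 2^{\mu n}\|f\|_p^p$.
    \item If $x \notin E_n$, $Q \in \cQ$, and $F_Q$ is not $n$-flat at $(x,s)$, then some $(I,P) \in \fU_n$ satisfies
    \[
        I_s(x) \subset I \qquad \text{and} \qquad \|Q - P\|_{U_s(x)} \le 2^{\mu n}\,.
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta = (2-p)_+ < 1$ and $N = 2^{\kappa n}$, where $\kappa = \lceil (|\alpha| + p + 1)/(1-\theta) \rceil$. Call a pair $(J,Q)$ \emph{large} if $|\avg{e^{iQ}f}_J| > 2^{-n}$. In that case $|J| < 2^{np}\int_J |f|^p$. So the cubes of large pairs have scales bounded above, and there are finitely many of each scale.

We visit these cubes in order of nonincreasing scale and select a sequence of large pairs $(J_j,Q_j)$. At the cube $J$, we select a large pair $(J,Q)$ if
\begin{itemize}
    \item fewer than $N$ of the pairs selected so far have $J_j \supset J$, and
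    \item $\|Q - Q_j\|_J > N^d$ for each of these pairs.
\end{itemize}
We repeat this as long as possible, and then move to the next cube. By construction $\sum_j \one_{J_j} \le N$. Let $Z$ be the set where equality holds. The stopping rule shows that
\begin{equation}\label{eq:cover}
    (J,Q) \text{ large},\ J \not\subset Z \implies J \subset J_j \text{ and } \|Q-Q_j\|_J \le N^d \text{ for some } j\,.
\end{equation}

To count the selected pairs, take any finite initial segment of the sequence. Put
\[
    m = \sum_j |J_j|\,, \qquad \Phi = \sum_j c_j e^{iQ_j}\one_{J_j}\,,
\]
with $|c_j| = 1$ chosen so that $\int f\Phi \ge 2^{-n}m$. For each $j$, fewer than $N$ indices $k<j$ have $J_k \cap J_j \neq \emptyset$. Each of them satisfies $J_k \supset J_j$ and, by \eqref{eq:vdc}, $|\int_{J_j} e^{i(Q_j - Q_k)}| \lesssim |J_j|/N$. Expanding the square therefore gives $\|\Phi\|_2^2 \lesssim m$. Moreover $|\Phi| \le N$, and $\Phi$ vanishes outside a set of measure at most $m$. Hence $\int |\Phi|^{p'} \lesssim N^{(p'-2)_+} m$. By H\"older's inequality,
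\[
    2^{-n}m \lesssim \|f\|_p\, N^{\theta/p} m^{1/p'}\,.
\]
Solving for $m$ and exhausting the sequence, we find
\begin{equation}\label{eq:count}
    \sum_j |J_j| \lesssim 2^{np}N^\theta \|f\|_p^p\,, \qquad |Z| \lesssim 2^{np}N^{\theta-1}\|f\|_p^p \le 2^{-n(|\alpha|+1)}\|f\|_p^p\,.
\end{equation}

Now define
\begin{align*}
    E_n &= \{M\one_Z \ge 3^{-\bd}2^{-n|\alpha|}\}\,,\\
    \fU_n &= \{(I,Q_j) : s(I) = s(J_j) + n,\ J_j \subset I^*\}\,.
\end{align*}
Each $j$ gives rise to $3^\bd$ cubes $I$, of measure $2^{n|\alpha|}|J_j|$. So (1) follows from \eqref{eq:count} and the weak type bound for $M$, if $\mu$ is large.

In the situation of (2), there is a cube $J \subset U_s(x)$ of scale $s-n$ with $|\avg{F_Q}_J| > 2^{-n}$. Since $x \notin E_n$, we have $J \not\subset Z$. Let $J'$ be the cube of $\cJ_0$ containing $J$ if there is one, and $J' = J$ otherwise. Then $\avg{F_Q}_J = \avg{e^{iQ}f}_{J'}$, so $(J',Q)$ is large. By \eqref{eq:cover} there is $j$ with $J \subset J_j$ and $\|Q-Q_j\|_J \le N^d$. The cube $I = I_{s(J_j)+n}(x)$ contains $I_s(x)$. Thus $J \subset I^*$, whence $J_j \subset I^*$ and $(I,Q_j) \in \fU_n$. Finally, \eqref{eq:grow} gives
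\[
    \|Q - Q_j\|_{U_s(x)} \le C2^{d\alpha_\bd n}N^d \le 2^{\mu n}
\]
if $\mu$ is large.
\end{proof}

\section{Trees}
In this section we estimate the singular integral of one bounded function at the scales below a cube $I$. No modulations appear. We first prove a bound in terms of $B$, and then a bound in terms of $A$ with a gain from flatness.

\subsection{The Basic Estimate}
For a cube $I$ let
\[
    R_I G(x) = \one_I(x) \sup_{a \le b \le s(I)} \Big| \sum_{s=a}^b K_s * G(x) \Big|\,.
\]
We use the dyadic John-Nirenberg inequality \cite{JN61} in the following form. If $\inf_c \avg{|u - c|}_J \le \beta$ for all cubes $J \subset I$, then $\|u - \avg{u}_I\|_{L^q(I)} \lesssim q\beta |I|^{1/q}$ for $1 \le q<\infty$.

\begin{lemma}\label{lem:basic}
For $2 \le q < \infty$ we have $\|R_I G\|_q \lesssim q\, BL\, \|G\|_\infty |I|^{1/q}$.
\end{lemma}

\begin{proof}
Let $\|G\|_\infty = 1$ and let $J \subset I$ be a cube. Since $R_JG \le R(G\one_{J^*})$, the Cauchy-Schwarz inequality and \eqref{eq:R} give $\avg{R_JG}_J \lesssim B$. Put
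\[
    u_J = \sup_{s(J) < a \le b \le s(I)} \Big|\sum_{s=a}^b K_s * G\Big|\,.
\]
On $J$ we have $u_J \le R_IG \le u_J + R_JG$, and $u_J$ varies by $O(BL)$ there, by \eqref{eq:horm}. So $R_IG$ has mean oscillation $O(BL)$ on every cube $J \subset I$, and mean $O(B)$ on $I$. The John-Nirenberg inequality completes the proof.
\end{proof}

\subsection{Flat Trees}
Let $\|F\|_\infty \le 2^{|\alpha|}$. By \eqref{eq:osc} and \eqref{eq:mean}, for $s \ge s(J)$,
\begin{equation}\label{eq:bad}
    \Big|\int_J K_s(x-y)(F(y) - \avg{F}_J) \dd y\Big| \lesssim A\, 2^{s(J)-s}\, 2^{-s|\alpha|} \int_J \one_{U_s(y)}(x) \dd y\,.
\end{equation}
We deduce a bound for one scale:
\begin{equation}\label{eq:single}
    F \text{ is $n$-flat at } (x,s) \implies |K_s * F(x)| \lesssim 2^{-n}A\,.
\end{equation}
Indeed, split $U_s(x)$ into cubes $J$ of scale $s-n$. Replacing $F$ by $\avg{F}_J$ on each of them changes $K_s * F(x)$ by $O(2^{-n}A)$, by \eqref{eq:bad}. What remains is at most $2^{-n}\|K_s\|_1 \le 2^{-n}A$.

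For many scales, define
\[
    S_{I,n}F(x) = \one_I(x) \sup \Big| \sum_{s=a}^b K_s * F(x) \Big|\,,
\]
where the supremum runs over those $a \le b \le s(I)$ for which $F$ is $n$-flat at $(x,s)$ for all $s \in [a, s(I)]$.

\begin{lemma}\label{lem:flat}
If $\|F\|_\infty \le 2^{|\alpha|}$, $n \ge 1$ and $2 \le q < \infty$, then
\[
    \|S_{I,n}F\|_q \lesssim q\, 2^{-n}A\, |I|^{1/q}\,.
\]
\end{lemma}

\begin{proof}
Flatness at $(x,s(I))$ does not depend on $x \in I$. We may assume that it holds, since otherwise $S_{I,n}F = 0$. Consider the cubes $J \subset I^*$ of scale at most $s(I)$ that have a child $J'$ with $|\avg{F}_{J'}| > 2^{-n}$. By assumption none of them has scale $s(I)$. Let $\cJ$ be the set of maximal such cubes. Define $G = \avg{F}_J$ on each $J \in \cJ$, and $G = F\one_{I^*}$ elsewhere. Maximality and Lebesgue differentiation give $\|G\|_\infty \le 2^{-n}$.

Let $x \in I$, and suppose that $F$ is $n$-flat at $(x,s)$ for all $s \in [a,s(I)]$. Fix such an $s$. We claim that every $J \in \cJ$ meeting $U_s(x)$ has $s(J) \le s-n$. Indeed, let $t = \max(s,s(J)) \in [a,s(I)]$. Then $J \subset U_t(x)$ by \eqref{eq:nest}, and flatness at $(x,t)$ forces $s(J') < t-n$. So $s(J) \le t-n$, which implies $t = s$ and proves the claim.

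By the claim and \eqref{eq:bad}, we have $S_{I,n}F \le R_IG + CA\Delta$, where
\[
    \Delta(x) = \sum_{J \in \cJ}\ \sum_{s \ge s(J)+n} 2^{s(J)-s}\, 2^{-s|\alpha|} \int_J \one_{U_s(y)}(x) \dd y\,.
\]
Lemma \ref{lem:basic} bounds $R_IG$ as required, because $BL \lesssim A$. For $\Delta$ we use duality. If $g \ge 0$ and $\|g\|_{q'} = 1$, then by the disjointness of the cubes in $\cJ$
\[
    \int \Delta\, g \lesssim 2^{-n} \sum_{J \in \cJ} \int_J Mg \le 2^{-n}|I^*|^{1/q}\|Mg\|_{q'} \lesssim q\, 2^{-n}|I|^{1/q}\,. \qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}
It remains to prove Proposition \ref{prop:main}, which we do by applying the estimates of Section 4 to the tops from Section 3.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $n_0 \ge 1$ be the least integer with $2^{-n_0/2}A \le B$, and let $q = 2\mu n_0$. Then $2\le q \lesssim L$. Define
\[
    V_{n_0} = \sup_{(I,P) \in \fU_{n_0}} R_I F_P\,, \qquad V_n = \sup_{(I,P) \in \fU_n} S_{I,n-1}F_P \quad (n > n_0)\,,
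\]
and $V = \sum_{n \ge n_0} V_n$. Bound each supremum by an $\ell^q$ sum. Lemmas \ref{lem:tops}(1), \ref{lem:basic} and \ref{lem:flat} then give
\[
    \|V\|_q \lesssim q \Big( BL\, 2^{\mu n_0/q} + \sum_{n > n_0} 2^{-n}A\, 2^{\mu n/q} \Big) \|f\|_p^{p/q} \lesssim BL^2 \|f\|_p^{p/q}\,,
\]
since $\mu n_0/q = 1/2$ and $\mu n/q \le n/2$. By Chebyshev's inequality,
\[
    |\{V > CBL^2\}| \le \|f\|_p^p\,.
\]
The set $E = E_0 \cup \bigcup_{n \ge n_0} E_n$ has measure $\lesssim \|f\|_p^p$. In view of \eqref{eq:cz1}, it therefore suffices to prove that
\begin{equation}\label{eq:goal}
    \Big|\sum_{s=a}^b K_s * F_Q(x)\Big| \le V(x) + CBL
\end{equation}
for all $x \notin E$, $Q \in \cQ$ and $a \le b$. Fix these.

For $n \ge n_0$, say that a scale $s$ is \emph{captured at level $n$} if some $(I,P) \in \fU_n$ satisfies
\begin{equation}\label{eq:capt}
    I_s(x) \subset I \qquad \text{and} \qquad \|Q-P\|_{U_s(x)} \le 2^{\mu n} + 1\,.
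\end{equation}
All smaller scales are then captured at level $n$ as well. We have the following implication, for every $P \in \cQ$:
\begin{equation}\label{eq:key}
\begin{gathered}
    \text{if $t$ is not captured at level $n$ and $\|Q-P\|_{U_t(x)} \le 1$,}\\
    \text{then $F_P$ is $n$-flat at $(x,s)$ for all $s \ge t$.}
\end{gathered}
\end{equation}
Indeed, if flatness fails at some $s \ge t$, then Lemma \ref{lem:tops}(2) gives $(I',P') \in \fU_n$ with $I_s(x) \subset I'$ and $\|P-P'\|_{U_s(x)} \le 2^{\mu n}$. Since $U_t(x) \subset U_s(x)$, this pair captures $t$.

Let $\sigma_n$ be the set of scales $s \in [a,b]$ for which $n$ is the least level at which $s$ is captured. The sets $\sigma_n$, $n \ge n_0$, are disjoint intervals of integers. By \eqref{eq:key} with $P=Q$ and \eqref{eq:single}, a scale that is not captured at level $n$ satisfies $|K_s * F_Q(x)| \lesssim 2^{-n}A$. Hence scales that are never captured contribute nothing to \eqref{eq:goal}. Moreover, for $s \in \sigma_n$,
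\begin{equation}\label{eq:beta}
    |K_s * F_Q(x)| \lesssim \beta_n\,, \qquad \text{where } \beta_{n_0} = B \text{ and } \beta_n = 2^{-n}A \text{ for } n > n_0\,.
\end{equation}
For $n = n_0$ this is just \eqref{eq:supp} and the boundedness of $F_Q$.

Suppose that $\sigma_n \ne \emptyset$, and choose $(I,P) \in \fU_n$ satisfying \eqref{eq:capt} at the scale $\max \sigma_n$. By \eqref{eq:shrink},
\[
    \|Q-P\|_{U_s(x)} \lesssim 2^{\mu n + s - \max\sigma_n} \qquad (s \in \sigma_n)\,.
\]
So after removing the $O(n)$ largest scales from $\sigma_n$, we are left with a possibly empty interval $\sigma_n'$ such that
\begin{equation}\label{eq:close}
    \sum_{s \in \sigma_n'} \|Q-P\|_{U_s(x)} \le 2^{-n}\,.
\end{equation}
We claim that
\[
    \Big|\sum_{s \in \sigma_n'} K_s * F_P(x)\Big| \le V_n(x)\,.
\]
For $n = n_0$ this holds because $x \in I$ and $\max \sigma_n \le s(I)$. For $n > n_0$ and $\sigma_n' \neq \emptyset$ we note in addition that $t = \min \sigma_n'$ is not captured at level $n-1$. By \eqref{eq:close} and \eqref{eq:key}, $F_P$ is $(n-1)$-flat at $(x,s)$ for all $s \ge t$. Thus the sum is one of those in the definition of $S_{I,n-1}F_P(x)$, and the claim follows.

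Now use \eqref{eq:beta} on $\sigma_n \setminus \sigma_n'$, and use \eqref{eq:cz2} and \eqref{eq:close} to replace $Q$ by $P$ on $\sigma_n'$. This yields
\[
    \Big|\sum_{s \in \sigma_n} K_s * F_Q(x)\Big| \le V_n(x) + C2^{-n}B + Cn\beta_n\,.
\]
Since $\sum_{n \ge n_0} n\beta_n \lesssim n_0B + 2^{-n_0/2}A \lesssim BL$, summing over $n$ gives \eqref{eq:goal}. This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{BDJST25}

\bibitem[Bec24]{Bec24} L. Becker, \emph{Maximal polynomial modulations of singular Radon transforms}, J. Funct. Anal. \textbf{286} (2024), no. 6, 110299. arXiv:2210.17263.

\bibitem[BDJST25]{BDJST25} L. Becker, F. van Doorn, A. Jamneshan, R. Srivastava and C. Thiele, \emph{Carleson operators on doubling metric measure spaces}, arXiv:2508.05563 (2025).

\bibitem[Car66]{Car66} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

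\bibitem[Dem15]{Dem15} C. Demeter, \emph{A guide to Carleson's theorem}, Rocky Mountain J. Math. \textbf{45} (2015), 169--212. arXiv:1210.0886.

\bibitem[DP26]{DP26} F. Di Plinio, \emph{Carleson's theorem in every UMD space}, arXiv:2612.09966 (2026).

\bibitem[Fef73]{Fef73} C. Fefferman, \emph{Pointwise convergence of Fourier series}, Ann. of Math. (2) \textbf{98} (1973), 551--571.

\bibitem[Hun68]{Hun68} R. A. Hunt, \emph{On the convergence of Fourier series}, in: Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem[JN61]{JN61} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem[LT00]{LT00} M. Lacey and C. Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. \textbf{7} (2000), 361--370.

\bibitem[Lie09]{Lie09} V. Lie, \emph{The (weak-$L^2$) boundedness of the quadratic Carleson operator}, Geom. Funct. Anal. \textbf{19} (2009), 457--497.

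\bibitem[Lie20]{Lie20} V. Lie, \emph{The polynomial Carleson operator}, Ann. of Math. (2) \textbf{192} (2020), 47--163.

\bibitem[PY19]{PY19} L. B. Pierce and P.-L. Yung, \emph{A polynomial Carleson operator along the paraboloid}, Rev. Mat. Iberoam. \textbf{35} (2019), 339--422.

\bibitem[Sj\"o71]{Sjo71} P. Sj\"olin, \emph{Convergence almost everywhere of certain singular integrals and multiple Fourier series}, Ark. Mat. \textbf{9} (1971), 65--90.

\bibitem[Ste93]{Ste93} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, 1993.

\bibitem[SW01]{SW01} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. \textbf{8} (2001), 789--800.

\bibitem[ZK21]{ZK21} P. Zorin-Kranich, \emph{Maximal polynomial modulations of singular integrals}, Adv. Math. \textbf{386} (2021), 107832.

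\end{thebibliography}

\end{document}
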